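\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem{Theorem}[Proposition]{Theorem}
\newtheorem*{ctt}{Combinatorial Transversality Theorem}
\newtheorem*{att}{Algebraic Transversality Theorem}
\theoremstyle{definition}
\newtheorem{Definition}[Proposition]{Definition}
\newtheorem{Example}[Proposition]{Example}
\newtheorem{Remark}[Proposition]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\wW}{\widetilde{W}}

\title{Codimension--1 transversality from a single product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ranicki's finite Seifert--van Kampen splittings of a CW complex are obtained
by a formula: each is the image of the product of a finite subtree of the
Bass--Serre tree with a finite subcomplex of the universal cover. The same
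formula gives finite Mayer--Vietoris splittings of chain complexes. Two
assertions in the published theorem are false without further hypotheses.
Each is proved here under the necessary and sufficient one.
\end{abstract}

\section*{Introduction}

Cutting a space along a 2--sided subspace decomposes its fundamental group
and the chain complex of its universal cover. Waldhausen \cite{wald1},
\cite{wald2} showed that, conversely, a decomposition of a group gives
decompositions of the finite chain complexes over its group ring. Ranicki
\cite{ran} carried this over to finite CW complexes. The purpose of this
paper is to give a shorter construction, with an explicit deformation
retraction.

Throughout, $G$ is an {\it injective generalized free product} over $H$,
meaning one of the following:
\begin{itemize}
\item[(A)] an amalgamated free product $G_1*_HG_2$, formed from injections
$i_1\colon H\to G_1$ and $i_2\colon H\to G_2$;
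\item[(B)] an HNN extension $G_1*_H\{t\}$, formed from injections
$i_1,i_2\colon H\to G_1$, with relations $i_1(h)t=ti_2(h)$.
\end{itemize}
We identify $H$ with $i_1(H)\subseteq G$.

A {\it 2--sided CW pair} $(X,Y)$ will be written as
$$X=Z\cup_{a_1,a_2}Y\times[0,1],\qquad Y=Y\times\{1/2\},$$
with the ends of the cylinder attached by cellular maps
$a_1,a_2\colon Y\to Z$. The cells of the cylinder are bisected when $Y$ is to
be a subcomplex. (In \cite{ran} the requirement is an open collar
$Y\times\mathbb R$. Cutting a finite pair along $Y$ and inserting a cylinder
puts it in our form without changing its homeomorphism type.) The pair is
{\it connected} if both $X$ and $Y$ are. Then $Z$ has either two components
$X_1,X_2$ or a single component $X_1$.

Let $W$ be a finite connected CW complex with $\pi_1(W)=G$ and universal cover
$\wW$. A {\it Seifert--van Kampen splitting} of $W$ consists of a connected
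2--sided pair $(X,Y)$ and a homotopy equivalence $X\to W$ which carries
$\pi_1(Y)$ onto $H$. It is {\it finite} if $X$ is finite, and {\it injective}
if $\pi_1(Y)\to H$ is an isomorphism. The covering spaces of $W$ form a
{\it canonical} injective splitting $(X(\infty),Y(\infty))$, usually infinite,
with $Y(\infty)=\wW/H$ and $X_i=\wW/G_i$.

\begin{ctt}
Let $W$ be a finite connected CW complex whose fundamental group is an
injective generalized free product over $H$.

{\rm (i)} The canonical splitting $(X(\infty),Y(\infty))$ is a union of finite
connected 2--sided pairs $(X,Y)$ for which the projection $X\to W$ is a
homotopy equivalence. If $H$ is finitely generated, these can all be taken to
be Seifert--van Kampen splittings. Otherwise $W$ has no finite Seifert--van
Kampen splitting.

{\rm (ii)} Let $H$ be finitely presented, and let $(X,Y)$ be any finite
Seifert--van Kampen splitting of $W$. There is a finite injective splitting
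$(X',Y')\supseteq(X,Y)$ with $X\to X'$ a homotopy equivalence over $W$,
obtained by attaching 2--cells to $Y$ and 2-- and 3--cells to $X$.

{\rm (iii)} Under the hypotheses of {\rm (ii)}, there is a finite injective
splitting $(X',Y')\supseteq(X,Y)$ with $X\to X'$ a homotopy equivalence over
$W$ and $Y\to Y'$ a $\Z[H]$--coefficient homology equivalence if and only if
$\ker(\pi_1(Y)\to H)$ is perfect. In that case it can be obtained by attaching
2-- and 3--cells to $Y$ and to the pieces $X_i$.
\end{ctt}

This differs from the statement in \cite{ran} in two respects. There, (i) is
asserted to give Seifert--van Kampen splittings for every $H$, and the homology
equivalence of (iii) is included in (ii) with no condition on the kernel.
{\it Both assertions are false in that generality}, as Examples \ref{ex1} and
\ref{ex2} show. The Theorem above establishes each conclusion of the published
statement in every case in which it is true. In (ii) we do not use the
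assumption of \cite{ran} that the $G_i$ are finitely presented, which is in any
case automatic (Haglund and Wise \cite[Theorem 1.2]{hw}).

The proof is in section \ref{comb}. The space $X(\infty)$ is the quotient of
$T\times\wW$ by $G$, where $T$ is the Bass--Serre tree. Fix an edge $e$ of $T$
and a suitable equivariant map $f\colon\wW\to T$. The complexes $X$ in (i) are
the images of the products
$$(e\cup f(K))\times K$$
for large finite connected subcomplexes $K\subseteq\wW$. Sliding the first
coordinate along geodesics retracts $X$ onto the image of the graph of $f$,
which is a copy of $W$.

There is a parallel statement for a $\Z[G]$--module chain complex $C$. A
{\it Mayer--Vietoris splitting} of $C$ is an exact sequence of chain complexes
$${\mathcal E}\colon\ 0\to\Z[G]\otimes_{\Z[H]}D\to
\bigoplus_i\Z[G]\otimes_{\Z[G_i]}C_i\to C\to0 .$$
Here $i=1,2$ in case (A) and $i=1$ in case (B). The first map is
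$(1\otimes\alpha_1,1\otimes\alpha_2)$ in case (A) and
$1\otimes\alpha_1-t\otimes\alpha_2$ in case (B), for $i_j$--equivariant chain
maps $\alpha_j$ defined on $D$. The splitting is {\it finite} if its complexes
are bounded and f.g.\ free. The {\it canonical} splitting
${\mathcal E}(\infty)$ has $D=C_i=C$, with the scalars restricted.

\begin{att}
For every bounded f.g.\ free $\Z[G]$--module chain complex $C$, the canonical
splitting ${\mathcal E}(\infty)$ is a union of finite Mayer--Vietoris
splittings.
\end{att}

This is the statement of \cite{ran}, unchanged; the existence of finite
splittings is due to Waldhausen. It is proved in section \ref{alg}, which is
not needed for section \ref{comb}.

The description of $X(\infty)$ by means of $T\times\wW$, and the idea of
looking for subobjects whose fibres are subtrees, are taken from
\cite[Propositions 2.4 and 3.6]{ran}, following Waldhausen. In that approach
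(used also by Ranicki and Sheiham \cite{rs}) one subtree is chosen for each
dimension, from the top down, to accommodate the boundaries of the cells already
chosen. For CW complexes the choices must also make the pieces connected, and
the homotopy equivalence is deduced from the contractibility of point inverses.
The product formula removes these steps. A product is already a subcomplex, the
homotopy can be written down, and connectedness is read off from the graph of
$f$. Cases (A) and (B) are treated together.

The other ingredients also have precedents. Equivariant maps from complexes to
trees are a standard tool, as in Dunwoody \cite{dun}. Invariant subsets of a
product of two trees occur in Fujiwara and Papasoglu \cite{fp} and in Guirardel
\cite{gui}, who makes systematic use of convex fibres and of orbits of compact
rectangles. The move used for (ii) is a cellular form of the handle exchanges
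of codimension--1 surgery (Cappell \cite[Chapter I]{cap}), and is analogous to
the binding ties of Stallings \cite{sta}. Part (iii) uses Quillen's plus
construction \cite{qui}, as does \cite{ran}.

\section{Trees and the canonical splittings}\label{tree}

\subsection{Generalized free products}

Two classical facts about generalized free products will be used; see Serre
\cite[Chapter I]{serre}. The first combines the Seifert--van Kampen Theorem
with the normal form theorems for amalgamated free products and HNN extensions.

\begin{Theorem}\label{svk}
If $(X,Y)$ is a connected 2--sided CW pair and both $a_1$ and $a_2$ are
injective on fundamental groups, then $\pi_1(Y)$ and the groups $\pi_1(X_i)$
inject into $\pi_1(X)$.
\end{Theorem}

\begin{Theorem}
The group $G$ acts without inversions on a tree $T$, transitively on edges.
There is an edge $e$ with stabilizer $H$ and endpoints $v_1,v_2$ such that
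\begin{itemize}
\item[\rm (A)] $T/G$ is an interval, and $v_1,v_2$ have stabilizers $G_1,G_2$;
\item[\rm (B)] $T/G$ is a circle, $v_1$ has stabilizer $G_1$, and $v_2=tv_1$.
\end{itemize}
\end{Theorem}

Edges are closed and have length 1, and $m$ denotes the midpoint of $e$. A
{\it subtree} is a nonempty connected subcomplex.

\subsection{The canonical splittings}

The diagonal action of $G$ permutes the product cells of $T\times\wW$ freely.
In the quotient, the orbit of $v_i$ contributes $\wW/G_i$ and the orbit of $e$
contributes a cylinder $\wW/H\times[0,1]$, attached by covering projections.
This is the canonical Seifert--van Kampen splitting. We write
$$q\colon T\times\wW\to X(\infty)=(T\times\wW)/G,\qquad
Y(\infty)=q(\{m\}\times\wW),$$
and let $p\colon X(\infty)\to W$ be induced by the second projection. Any
subcomplex $X\subseteq X(\infty)$ made of product cells gives a 2--sided pair
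$(X,X\cap Y(\infty))$.

For a subgroup $L\subseteq G$, the rule $g\otimes c\mapsto gL\otimes gc$
identifies $\Z[G]\otimes_{\Z[L]}C$ with $\Z[G/L]\otimes_{\Z}C$, on which $G$
acts diagonally. Up to the signs of summands, this identifies the canonical
Mayer--Vietoris splitting with
$${\mathcal E}(\infty)\colon\ 0\to C_1(T)\otimes_{\Z}C\to
C_0(T)\otimes_{\Z}C\to C\to0,$$
the augmented cellular chain complex of $T$ tensored with $C$.

\section{Algebraic transversality}\label{alg}

Choose $\Z[G]$--bases for the modules of $C$. Their translates form a
$\Z$--basis $B$ of $C$, on which $G$ acts freely with finitely many orbits.
Choose a $G$--map $f\colon B\to T^{(0)}$.

Let $K\subseteq B$ be a finite set which meets every orbit and spans a
$\Z$--module subcomplex $\Z[K]\subseteq C$. Any finite subset of $B$ lies in
such a $K$: add orbit representatives, and then keep adding the basis elements
which occur in differentials. The degree drops each time, so the process stops.
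Let $F$ be a finite subtree containing $e$ and $f(K)$. For each vertex or edge
$\sigma$ of $T$ define a subcomplex
$$C_\sigma=\sum_{g\,:\,\sigma\subseteq gF}\Z[gK]\ \subseteq\ C .$$

\begin{Proposition}
The sequence
$${\mathcal E}(F,K)\colon\ 0\to\bigoplus_{\text{\rm edges }\sigma}
\sigma\otimes C_\sigma\to\bigoplus_{\text{\rm vertices }\sigma}
\sigma\otimes C_\sigma\to C\to0$$
is a finite Mayer--Vietoris splitting contained in ${\mathcal E}(\infty)$.
\end{Proposition}

\begin{proof}
We have $C_{g\sigma}=gC_\sigma$, and $C_\sigma\subseteq C_v$ when $v$ is an
endpoint of $\sigma$. Thus the maps of ${\mathcal E}(\infty)$ restrict, and the
two sums are induced from $C_e$ and from the $C_{v_i}$. As $F$ is finite, the
elements $g$ with $\sigma\subseteq gF$ form finitely many cosets $G_\sigma g$
of the stabilizer $G_\sigma$. So $C_\sigma$ is spanned by finitely many free
$G_\sigma$--orbits in $B$, and is f.g.\ free over $\Z[G_\sigma]$.

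As a sequence of abelian groups, ${\mathcal E}(F,K)$ is the direct sum over
$b\in B$ of the augmented chain complexes of the graphs
$$\bigcup_{g\,:\,b\in gK}gF\ \subseteq\ T .$$
Each graph is a nonempty union of subtrees containing the point $f(b)$, and so
is a tree. Hence the sequence is exact.
\end{proof}

Since $e\subseteq F$, the complexes $C_e$ and $C_{v_i}$ contain $\Z[K]$, and
$K$ can be made to contain any finite subset of $B$. The splittings
${\mathcal E}(F,K)$ therefore exhaust ${\mathcal E}(\infty)$, which proves the
Algebraic Transversality Theorem.

\section{Combinatorial transversality}\label{comb}

\subsection{Finite splittings}

Fix a base vertex $w_0\in\wW$.

\begin{Lemma}
There is a continuous $G$--map $f\colon\wW\to T$ with $f(w_0)=v_1$ which takes
every nonempty finite connected subcomplex onto a finite subtree.
\end{Lemma}

\begin{proof}
It suffices to define $f$ on one cell in each orbit. Send vertices to vertices,
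with $f(w_0)=v_1$, and 1--cells to geodesics, possibly constant. The boundary
sphere of a higher cell then has compact connected, hence contractible, image
in $T$. Extend $f$ over the cell inside this image. For a finite connected
subcomplex $K$, the set $f(K)=f(K^{(1)})$ is a connected finite union of edge
paths.
\end{proof}

\begin{Definition}
For a finite connected subcomplex $K\subseteq\wW$ containing $w_0$, let $F$ be
the finite subtree $e\cup f(K)$, and define a finite 2--sided pair by
$$X(K)=q(F\times K),\qquad Y(K)=X(K)\cap Y(\infty).$$
\end{Definition}

A statement holds for {\it large} $K$ if it holds for all $K$ containing some
fixed finite subcomplex. Every finite subcomplex of $\wW$ lies in a connected
one, and $q(e\times\wW)=X(\infty)$. So the pairs $(X(K),Y(K))$ with $K$ large
have union $(X(\infty),Y(\infty))$.

\begin{Proposition}\label{main}
For large $K$, the projection $p\colon X(K)\to W$ is a homotopy equivalence and
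$Y(K)$ is connected. If $H$ is finitely generated, then for large $K$ the image
of $\pi_1(Y(K))$ in $G$ is $H$.
\end{Proposition}

\begin{proof}
The graph of $f$ descends to a section of $p$, with image
$$S=\{q(f(w),w)\mid w\in\wW\}\cong W .$$
Both $W$ and $S\cap Y(\infty)$ are compact, so for large $K$
$$GK=\wW,\qquad S\cap Y(\infty)\subseteq q(\{m\}\times K).$$

Move $(x,w)\in T\times\wW$ to $(f(w),w)$ in unit time, by sliding $x$ at
constant speed along the geodesic from $x$ to $f(w)$. This motion commutes with
$G$. It preserves the compact set $F\times K$, since $F$ is a subtree containing
$f(K)$, and it is continuous there. It therefore descends to a deformation
retraction of $X(K)$ onto $\{q(f(w),w)\mid w\in K\}$, which is $S$ because
$GK=\wW$. Thus $p\colon X(K)\to W$ is a homotopy equivalence.

The space $Y(K)$ is the union of the connected sets $q(\{x\}\times K)$, where
$x$ runs over the midpoints of the edges of $F$. If $x\neq m$ then $x=f(w)$ for
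some $w\in K$, and
$$q(x,w)\in S\cap Y(\infty)\subseteq q(\{m\}\times K).$$
So each of these sets meets $q(\{m\}\times K)$, and $Y(K)$ is connected.

The image of $\pi_1(Y(K))$ lies in $H$, since $Y(K)\subseteq\wW/H$. If $h\in H$
and $hw_0\in K$, a path in $K$ from $w_0$ to $hw_0$ projects to a loop in
$q(\{m\}\times K)$ representing $h$. For large $K$ this applies to every member
of a finite generating set of $H$.
\end{proof}

Conversely, if $(X,Y)$ is a finite splitting then $H$ is a quotient of
$\pi_1(Y)$, so is finitely generated. Part (i) of the Theorem is proved.

\begin{Example}\label{ex1}
Let $W=S^1\vee S^1$, so that $G$ is free on two generators $a,t$. The normal
closure $H$ of $a$ is free on the infinitely many elements $t^kat^{-k}$
($k\in\Z$). Then $G=H*_H\{t\}$ is an injective HNN extension, with $i_1(h)=h$
and $i_2(h)=t^{-1}ht$, for which $W$ has no finite Seifert--van Kampen
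splitting. For case (A), take a wedge of three circles and the decomposition
$G*\Z=G*_H(H*\Z)$.
\end{Example}

\begin{Remark}\label{vertex}
The definition of a splitting constrains only $\pi_1(Y)$, but in the splittings
of Proposition \ref{main} it is also true that $\pi_1(X_i)$ has image $G_i$.
For $x\in T$ put $W_x=\{w\in\wW\mid q(x,w)\in X(K)\}$. The cover $q^{-1}(X(K))$
is connected, and so is $W_x$ for every midpoint $x$, because
$\pi_1(X(K))\to G$ and $\pi_1(Y(K))\to H$ are onto. Let $v$ be a vertex of $T$.
An edge path in $q^{-1}(X(K))$ which leaves $\{v\}\times W_v$ over an edge of
$T$ with midpoint $x$ can only return over the same edge. The excursion can be
replaced by a path in $\{v\}\times W_x\subseteq\{v\}\times W_v$. So the
$G_i$--cover $W_{v_i}$ of $X_i$ is connected, as required.
\end{Remark}

\subsection{Injective splittings}

From now on $H$ is finitely presented, and $(X,Y)$ is an arbitrary finite
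Seifert--van Kampen splitting, with $X=Z\cup_{a_1,a_2}Y\times[0,1]$. The group
$$N=\ker(\pi_1(Y)\to H)$$
is the normal closure of finitely many elements, as is the kernel of any
surjection from a finitely generated group to a finitely presented one.

\begin{Definition}
Let $\gamma$ be an edge loop in $Y$ such that $a_1\gamma$ is null-homotopic in
$Z$. An {\it exchange along $\gamma$} replaces $Y$ and $Z$ by
$$Y\cup_\gamma D^2,\qquad Z\cup_{a_2\gamma}D^2,$$
extending $a_1$ over the new disc by a null-homotopy in $Z^{(2)}$ and $a_2$ by
the identity of $D^2$. The roles of $a_1$ and $a_2$ may be reversed.
\end{Definition}

An exchange attaches the ball $D^2\times[0,1]$ to $X$ along the disc formed by
its side and one end. So it adds only 2-- and 3--cells, and the result
deformation retracts onto $X$. The next proposition therefore proves part (ii).

\begin{Proposition}\label{inj}
A finite sequence of exchanges makes $(X,Y)$ injective.
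\end{Proposition}

\begin{proof}
Perform an exchange along every edge loop which admits one, all at the same
time. Do the same to the resulting pair, and so on. Let
$\overline X=\overline Z\cup\overline Y\times[0,1]$ be the union over all these
rounds. No round changes the homotopy type, so $\pi_1(\overline X)=G$.

Every loop in $\overline Y$ is homotopic to an edge loop $\gamma$ in $Y$. If
$a_j\gamma$ is null-homotopic in $\overline Z$, then by compactness it is so
after finitely many rounds, and $\gamma$ bounds a disc after the next. Both
maps $\overline Y\to\overline Z$ are thus injective on fundamental groups. By
Theorem \ref{svk}, $\pi_1(\overline Y)$ injects into $G$, so $N$ dies in
$\pi_1(\overline Y)$.

Null-homotopies in $\overline Y$ of finitely many normal generators of $N$
involve only finitely many exchanges. Each exchange in turn depends, through its
null-homotopy, on only finitely many exchanges from earlier rounds. Tracing back
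gives a finite set of exchanges which can be performed on their own, in the
order of their rounds. For the resulting pair $(X',Y')$ the surjection
$\pi_1(Y)\to\pi_1(Y')$ kills $N$, so $\pi_1(Y')\to H$ is an isomorphism.
\end{proof}

\subsection{Homology equivalent splittings}

It remains to prove part (iii). The $H$--cover of $Y$ has fundamental group $N$,
so
$$H_1(Y;\Z[H])=N/[N,N].$$
An injective splitting $(X',Y')$ has $H_1(Y';\Z[H])=0$. Hence $Y\to Y'$ can be a
$\Z[H]$--coefficient homology equivalence only if $N$ is perfect.

\begin{Example}\label{ex2}
Let $X=W$ be a 2--sphere with a circle attached at each pole, and let $Y$ be the
equator. This is a finite splitting for $G=\Z*\Z$ and $H=\{1\}$, with $N=\Z$. In
any injective splitting $Y'$ is simply-connected, so no map $Y\to Y'$ is a
homology equivalence. The step in \cite{ran} which fails is in the proof of
Lemma 3.7: the elements of $N$ lift to closed loops in the $H$--cover, but
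these loops need not be null-homotopic, or even null-homologous.
\end{Example}

\begin{Proposition}\label{plus}
If $N$ is perfect, then attaching finitely many 2-- and 3--cells to $Y$ and $Z$
gives an injective splitting $(X',Y')$, with $X\to X'$ a homotopy equivalence
and $Y\to Y'$ a $\Z[H]$--coefficient homology equivalence.
\end{Proposition}

\begin{proof}
Attach 2--cells to $Y$ along $n$ normal generators of $N$, obtaining a complex
$L$ with $\pi_1(L)=H$. Since $H_1(Y;\Z[H])=0$, the map
$$\pi_2(L)=H_2(L;\Z[H])\to H_2(L,Y;\Z[H])=\Z[H]^n$$
is onto. Form $Y'$ by attaching $n$ 3--cells to $L$ along preimages of the basis
elements. Then $\pi_1(Y')=H$, and the relative cellular $\Z[H]$--module chain
complex of $(Y',Y)$ is the identity map of $\Z[H]^n$, which is acyclic.

Form $X'$ by gluing $Y'\times[0,1]$ to $X$ along $Y\times[0,1]$. This attaches
to $Z$ two copies of each new cell of $Y'$. As $N$ is already trivial in
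$\pi_1(X)$, the inclusion $X\to X'$ is an isomorphism on fundamental groups. By
excision
$$H_*(X',X;\Z[G])=\Z[G]\otimes_{\Z[H]}H_*(Y',Y;\Z[H])=0,$$
so the inclusion is a homotopy equivalence by Whitehead's theorem.
\end{proof}

All three parts of the Combinatorial Transversality Theorem are now proved.

\begin{Remark}
Propositions \ref{inj} and \ref{plus} add no 1--cells, so they do not change the
image of $\pi_1(X_i)$ in $G$. By Theorem \ref{svk}, $\pi_1(X'_i)$ maps
isomorphically onto that image. Thus $\pi_1(X'_i)=G_i$ whenever the original
image is $G_i$. By Remark \ref{vertex}, this includes the splittings constructed
in part (i).
\end{Remark}

\end{document}
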